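# Seiberg–Witten Geometry of Twisted $A_{2n}$ Class-S Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Coulomb branches of twisted $A_{2n}$ class-S theories with regular punctures, for all $n$, all genera and arbitrary masses. Distler and Elliot proposed a formula for the dimension, together with local constraints on the Seiberg–Witten curve which they checked for $n\le4$. We prove these constraints for all $n$, show that there are no others, and solve them in closed form with masses included. We then find an inequality on the largest parts of the Nahm partitions that is equivalent both to convergence of the index and to non-negativity of the graded dimensions. When it holds, the Coulomb branch is an affine space with an explicit spectrum, and the Prym variety of the curve has the same dimension. Finally, we classify the twisted irregular fixtures and their gauge groups for all $n$.

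## 1. Introduction

Many non-Lagrangian 4d $\mathcal N=2$ SCFTs can be studied through class-S, where the Coulomb branch is the base of a Hitchin system on a punctured Riemann surface [1,2]. In most series, the local contributions of the punctures and the weakly coupled frames have been worked out in detail (see e.g. [3,4]). The twisted $A_{2n}$ series has been the exception. It contains the $R_{2,2n}$ theories [5], its full twisted puncture carries Witten's global anomaly [6], and it produces Argyres–Douglas theories from regular punctures alone [7].

Distler and Elliot [8] identified the residue of the Higgs field at a twisted puncture using the metaplectic duality $d'$ of [9]. This led them to the formula

$$\dim\text{Coulomb}=(g-1)\dim J+\sum_\mu\tfrac12\dim d(\mu)+\sum_\rho\tfrac12\big(\dim d'(\rho)+\dim J-\dim Sp(n)\big).\tag{1}$$

Here $J=SU(2n+1)$, the sums run over untwisted and twisted punctures, and dimensions are complex. They also found the graded dimensions for $n\le4$ and the irregular fixtures for $n\le3$. In a companion paper [10] they proposed local constraints on the massless curve for all $n$. Lacking an analogue of the Pfaffian theorem of [11], they checked these for $n\le4$ and left the proof open.

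Formula (1) is a virtual count, and it can differ from the dimension of the space of curves. In this paper we replace it with an exact description.

1. We prove that the constraints of [10] hold and are complete. Their solution, with arbitrary masses, is the single congruence (6).
2. We find exactly when the graded count is valid, namely the inequality (9), and show that this is also when the index converges.
3. In that range we construct the Coulomb branch for all masses, and identify its tangent space with the space of Prym differentials.
4. We show that every twisted irregular fixture comes from a regular fixture of lower rank. This includes the family conjectured in Section 5 of [8].

Our physical inputs are the boundary condition and choice of square roots in [8,10], the usual rule for mass-deforming a residue [3], and the TQFT form of the index [5,7]. Free hypermultiplets are invisible to the curve, so in item 4 we fix their number by conformal invariance.

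Several of our tools have untwisted precedents. Factorization of characteristic polynomials goes back to Spaltenstein [12]. Squares on the edges of Newton polygons, and the associated lattices, appear for orthogonal and symplectic groups in [13,14,15]. Mass-deformed type-A curves are treated in [16]. In type A, the relation between bad theories [17] and negative graded dimensions is discussed in Appendix D of [18]. Degenerations in types A and D are analyzed in [19].

Section 2 treats a single twisted puncture, Section 3 the global Coulomb branch, and Section 4 the irregular fixtures. Section 5 contains examples.

## 2. Twisted Punctures

### 2.1 Hitchin Partitions

Let $N=2n+1$ and $y_+=\max(y,0)$. For a partition $\nu$, define

$$\sigma_h(\nu)=\sum_i\min(\nu_i,h),\qquad e_h(\nu)=\sum_i(\nu_i-h)_+,\qquad\chi_k(\nu)=\min\{h:\sigma_h(\nu)\ge k\}.$$

The differences $c_h=\sigma_h-\sigma_{h-1}$ are the parts of the transpose, so $e_h=|\nu|-\sigma_h$ is convex in $h$.

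An untwisted puncture has a Nahm partition $\mu\ne[N]$ of $N$. A twisted puncture has a C-partition $\rho$ of $2n$, and we write $\rho^+=[\rho,1]$. When no argument is shown, $\sigma_h,e_h,c_h$ refer to $\rho$. Odd parts of $\rho$ have even multiplicity. Hence $\sigma_h$ is even for even $h$, while $\sigma_h\equiv c_h\equiv c_{h+1}$ mod 2 for odd $h$. We set

$$H=\{h:\sigma_h\text{ is odd}\}.$$

The Hitchin partition $\eta=d'(\rho)$ is obtained by C-collapsing the transpose of $\rho^+$ and dropping a box. Equivalently, it is the largest C-partition of $2n$ whose partial sums $\tau_h$ obey $\tau_h\le\sigma_h+1$. We claim that

$$\tau_h=\begin{cases}\sigma_h+1&\text{if }h\in H,\text{ or if }h\text{ is even and }c_h=c_{h+1}\text{ is odd},\\ \sigma_h&\text{otherwise.}\end{cases}\tag{2}$$

The right side replaces each pair $(c_h,c_{h+1})$, $h\in H$, by $(c_h+1,c_{h+1}-1)$, except that equal neighbours in consecutive pairs are left alone. This gives a C-partition. Suppose another allowed C-partition $\eta'$ had a larger partial sum at $h$. That sum would be $\sigma_h+1$ and odd, which forces $\eta'_h=\eta'_{h+1}$ to be odd. The bounds at $h\pm1$ give $c_h\le\eta'_h=\eta'_{h+1}\le c_{h+1}$. Then $c_h=c_{h+1}$ is odd and $h$ falls under the first case of (2), a contradiction.

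We call $[p,q]$ a *run* if $\eta_{p+1}=\dots=\eta_q$ is a maximal string of equal odd parts. By (2), $p$ and $q$ are odd, every odd $h\in[p,q]$ lies in $H$, and $\tau_h=\sigma_h+1$ is linear on $[p,q]$.

### 2.2 Local Form of the Curve

Let $z=w^2$ be a coordinate at a twisted puncture and write $\Phi=\Psi(w)\,dw/w$. The boundary condition is that $\Psi$ is holomorphic and

$$\Psi(-w)^T\mathsf J+\mathsf J\Psi(w)=0,\qquad\mathsf J=\Omega\oplus(w),\tag{3}$$

where $\Omega$ is the standard symplectic form on $\mathbb C^{2n}$. Conjugating by $\mathrm{diag}(1_{2n},w^{1/2})$ gives the expansion in $z^{1/4}$ used in [10]. The residue is the upper left block $X\in\mathfrak{sp}(n)$ of $\Psi(0)$. Put

$$F(x,w)=\det(x-\Psi)=\sum_hw^hF_h(x),\qquad G^*(x,w)=G(-x,-w).$$

Then $F^*=-F$. In this section we allow $\Psi$ to have a trace, which can be removed by shifting $x$.

Given a partition $\nu$ with a mass $m_i$ for each part, define the ideal

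$$I(\nu,m)=\Big\{\sum_hw^hG_h(x):\ \prod_i(x-m_i)^{(\nu_i-h)_+}\text{ divides }G_h\text{ for all }h\Big\}.\tag{4}$$

At an untwisted puncture with local coordinate $w$, the standard condition on the curve is $F\in I(\mu,m)$ [1,16,19].

For a twisted puncture, pair up equal parts of $\rho$ as far as possible, and give the members of each pair masses $\pm m_i$. The unpaired parts form a partition $\bar\rho$. They and the extra part of $\rho^+$ have mass zero. The residue has the masses as eigenvalues. Its nilpotent part at an eigenvalue $m\ne0$ is the transpose of the partition formed by the parts of mass $m$. At zero it is $d'(\rho^{(0)})$, where $\rho^{(0)}$ consists of the massless parts of $\rho$.

Introduce a parameter $a_h$ for each $h\in H$, and set

$$A=\sum_{h\in H}a_h\,w^{\frac{h-1}2}\,x^{\frac{e_h(\bar\rho)-1}2}\prod_{\text{pairs}}(x-m_i)^{\left\lceil\frac{(\rho_i-h)_+}2\right\rceil}(x+m_i)^{\left\lfloor\frac{(\rho_i-h)_+}2\right\rfloor}.\tag{5}$$

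Our local result is the following. *For all $n$, $\rho$ and $m$, the closure of the set of characteristic polynomials consists exactly of the monic $F$ of degree $N$ with $F^*=-F$ such that, for some $a_h$,*

$$\boxed{F\equiv w\,A\,A^*\mod I(\rho^+,m).}\tag{6}$$

The closure is taken to any finite order in $w$. Since $x$ has dimension one,

$$\Delta(a_h)=\tfrac12\sigma_h+1.$$

We prove (6) first at zero mass, writing $I=I(\rho^+,0)$.

### 2.3 Constraints

The matrix $B=\mathsf J(x-\Psi)$ satisfies $(B^*)^T=B$ and $\det B=wF$. It has the form

$$B=\big(\Omega(x-X)\oplus0\big)+wZ(x,w),$$

and so $Z(0,0)$ is antisymmetric.

The nilpotent $X$ is an orthogonal sum of even Jordan blocks and dual pairs of odd blocks. A congruence $B\mapsto P(-x)^TBP(x)$, with $P$ invertible over $\mathbb C[[x]]$ and depending only on $X$, brings $\Omega(x-X)$ to a direct sum of

- a matrix that is invertible at $x=0$,
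- an entry $x^{\eta_i}$ for each even part, and
- a block $\begin{pmatrix}0&x^d\\-x^d&0\end{pmatrix}$ for each pair of odd parts $d$.

For an even block, take the Schur complement onto $\ker X$. For a dual pair, use the Smith normal form of one member. The congruence multiplies $F$ by a unit and keeps $Z(0,0)$ antisymmetric. Expanding the determinant in minors of $wZ$ now shows that

$$x^{2n-\tau_h}\text{ divides }F_h.\tag{7a}$$

Let $f_h$ be the coefficient of $w^hx^{2n-\tau_h}$ in $F$.

Take an odd $d$ for which $q=\#\{i:\eta_i\ge d\}$ is odd, and let $p=\#\{i:\eta_i>d\}$. Give $x$ weight 1 and $w$ weight $d$. Give the rows and columns of the invertible block weight 0, those of a part $\eta_i<d$ weight $\eta_i/2$, and the remaining $q+1$ weight $d/2$. The weight of each entry of $B$ is at least the sum of its row and column weights.

The terms attaining this bound form a block-diagonal matrix. Its last block is $x^dS+wZ_0$, where $S$ comes from the parts equal to $d$ and $Z_0$ is a principal submatrix of $Z(0,0)$. This block is antisymmetric and of even size. Taking the lowest-weight part of $\det B$, we obtain

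$$\sum_{h=p}^qf_h\,t^{h+1}=\text{const}\cdot\mathrm{Pf}(S+tZ_0)^2,\qquad t=w/x^d.\tag{7b}$$

Equation (7a) gives the pole orders of [10]. When $[p,q]$ is a run, (7b) is their odd-type constraint. When $p=q$, it is their even-type constraint. For fixed $X$, the square roots are polynomials in the Higgs field, as they anticipated.

It remains to compare with (6). At zero mass, the $a_ha_{h'}$ term of $wAA^*$ is a multiple of

$$w^lx^{(e_h+e_{h'})/2-1},\qquad l=(h+h')/2.$$

By convexity this lies in $I$ unless $e$ is linear between $h$ and $h'$. That happens only when $h=h'$ or both lie in one run, and then the term is $w^lx^{e_l-1}$. By (2), these are exactly the monomials with $l\ge1$ that (7a) allows and $I$ does not contain.

Along a run, the terms of $A$ all have the same parity under $*$, so their contribution to $AA^*$ is a perfect square. Runs meet only at endpoints, so the signs of the square roots can be chosen one run at a time. Thus (6) is equivalent to (7a) together with the requirement that the left side of (7b) be a square on each run.

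We will also use the fact, visible from the same exponents, that multiplying any term of $wAA^*$ by $x$ or $w$ puts it in $I$.

### 2.4 Completeness of the Constraints

The set (6) is irreducible. It is also closed, because the map $a\mapsto wAA^*$ mod $I$ is homogeneous and vanishes only at $a=0$. It therefore suffices to realize a generic member $F$ by a Higgs field whose residue lies in the closure of the orbit $\eta$.

Pad $\eta$ with a zero if necessary, so that it has an odd number of parts. By (2), $\eta_1$ is even. The other parts form pairs $(\eta_h,\eta_{h+1})$, $h$ even, which are either equal or both even.

The lowest power of $x$ in $F_h$ is $2n-\tau_h$, except that $F^*=-F$ raises it by one when $h$ and $\tau_h$ are both even. The successive drops in the power of $x$ along the Newton polygon are therefore $\eta_1+1$, followed by $(\eta_h,\eta_h)$ for each equal pair and $(\eta_h-1,\eta_{h+1}+1)$ for each unequal pair.

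On an edge with drop $d$, set $w=tx^d$. The involution sends $t$ to $(-1)^{d+1}t$. Away from runs the edge polynomial has simple nonzero roots. Each root gives a smooth branch, that is, an Eisenstein factor of degree $d$. These factors are fixed by the involution for odd $d$ and exchanged in pairs for even $d$.

On a run the roots $t_0$ are double. The strict transform is even in $x$, with leading terms $\alpha(t-t_0)^2+\beta x^2$. Generically $\beta\ne0$, since $x^2$ times an edge monomial lies in $I$. We get two Eisenstein factors, exchanged by the involution.

We now build $\Psi$ as multiplication by $x$ on a $\mathbb C[[w]]$-lattice with a skew-Hermitian form. For a fixed factor $G$, let $R=\mathbb C[[w]][x]/(G)\cong\mathbb C[[x]]$, with

$$\langle u,v\rangle=\mathrm{Tr}\big(x\,u^*v/\partial_xG\big).$$

Multiplication by $x$ is anti-self-adjoint. By Euler's formula for the different, the dual lattice is $x^{-1}R$.

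- For the factor of degree $\eta_1+1$, use $R$. Modulo $w$ the form has a one-dimensional radical. The quotient is $R/x^{\eta_1}R$, which gives a Jordan block of size $\eta_1$.
- For an equal pair, use $C(w)\oplus-C(-w)^T$, where $C$ is the companion matrix of one factor. This gives two blocks of size $\eta_h$.
- For an unequal pair, enlarge $R\oplus R'$ by the vector $(x^{-1},\gamma x^{-1})$, choosing $\gamma$ to cancel the simple pole in its norm. The resulting lattice $\Lambda$ is self-dual and stable under $x$. The module $\Lambda/w\Lambda$ has length $\eta_h+\eta_{h+1}$, has at most two generators over $\mathbb C[[x]]$, and is killed by $x^{\eta_h}$. Its Jordan type is thus dominated by $[\eta_h,\eta_{h+1}]$.

Gram–Schmidt brings the form on the direct sum to $\mathsf J$. This gives a solution of (3) with characteristic polynomial $F$ and residue dominated by $\eta$, which proves (6) at zero mass.

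### 2.5 Masses

By Hensel's lemma, $\Psi$ and $F$ split according to the eigenvalues of $\Psi(0)$. The blocks at $\pm m\neq0$ are dual, and either one is an ordinary type-A Higgs field. The conditions on $F$ are therefore that it lie in $I(\rho^+,m)$ near each point $(m,0)$ with $m\ne0$, and that it obey the massless condition for $\rho^{(0)}$ near the origin. The other factors of $F$ are units at these points, and only rescale the $a_h$.

We check that (6) says the same thing. In the $a_ha_{h'}$ term of $wAA^*$, a pair contributes $x-m_i$ to the power

$$\left\lceil\tfrac{(\rho_i-h)_+}2\right\rceil+\left\lfloor\tfrac{(\rho_i-h')_+}2\right\rfloor\ge\Big(\rho_i-\tfrac{h+h'}2\Big)_+,$$

and similarly for $x+m_i$. So $wAA^*$ lies in the ideal near each nonzero eigenvalue.

The partitions $\rho$ and $\rho^{(0)}$ have the same set $H$. Near the origin, each term of $A$ is the corresponding massless term for $\rho^{(0)}$ times a unit. By the last remark of Section 2.3, only the constant part of that unit matters, and it rescales $a_h$. This proves (6) in general.

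## 3. Coulomb Branch

### 3.1 Dimension of the Coulomb Branch

Let $C$ have genus $g$ and $s$ punctures, with $2g-2+s>0$. The twist lines define a connected double cover $\tilde C\to C$, branched at the twisted punctures, with deck transformation $\iota$. The Seiberg–Witten curve is

$$\lambda^N+\sum_{k=2}^N\phi_k\lambda^{N-k}=0,\qquad\iota^*\phi_k=(-1)^k\phi_k,$$

with $\lambda=x\,dw/w$ near a puncture.

The Coulomb branch $\mathcal B_m$ is the space of $(\phi_k,a_h)$ obeying the local conditions. Keeping every $a_h$ as a coordinate is the prescription of [10]. Indeed, the small degeneration that switches off their even-type constraint at position $h$ raises $\sigma_h$ by one, and so removes $h$ from $H$.

Let $\hat\chi_k(\rho)$ be the least integer that is at least $\chi_k(\rho^+)$ and has the parity of $k$. The virtual graded dimensions are

$$d_k=(2k-1)(g-1)+\sum_\mu\big(k-\chi_k(\mu)\big)+\sum_\rho\big(k-\tfrac12\hat\chi_k(\rho)\big).\tag{8}$$

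Our global result is that *the following are equivalent.*

1. *The theory is not bad in the sense of [17]: every nontrivial representation enters the Schur index at a positive power of $q$.*
2. *$d_k\ge0$ for $2\le k\le N$.*
3. *Either $C$ is not a sphere with exactly two twisted punctures, or those two punctures $\rho,\rho'$ obey*

$$\boxed{\rho_1+\rho_1'\le2M+1,\qquad M=\sum_\mu(N-\mu_1),}\tag{9}$$

*with strict inequality if some untwisted puncture has $\mu_1=\mu_2$.*

We call such theories *good*, allowing free hypermultiplets. *In a good theory, $\mathcal B_m$ is an affine space for every $m$. It has $d_k$ coordinates of dimension $k$, and one of dimension $\frac12\sigma_h+1$ for each twisted puncture and each $h\in H$. The curve is polynomial in these coordinates and the masses.*

The derivation uses an auxiliary untwisted theory on $\tilde C$. Its $\tilde s$ punctures $\nu_p$ are $\rho^+$ at each branch point and $\mu$ at both preimages of each untwisted puncture. Its $k$-differentials are sections of

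$$\tilde L_k=K_{\tilde C}^k\Big(\sum_p\big(k-\chi_k(\nu_p)\big)p\Big).$$

The sections with $\iota^*=(-1)^k$ form a line bundle on $C$ with Euler characteristic (8). Hence $H^1(\tilde L_k)=0$ implies that there are exactly $d_k\ge0$ of them. We show in the next subsection that this vanishing holds for all $k$ precisely in good theories.

Granting this, fix $m$ and $a$. By polynomial division, the local condition at $p$ determines the first $\chi_k(\nu_p)$ Taylor coefficients of $\phi_k/(dw/w)^k$ and imposes nothing else. These coefficients are polynomials in $m$, $a$ and the coefficients of $\phi_2,\dots,\phi_{k-1}$.

Since $H^1(\tilde L_k)=0$, any such data are attained by a global differential. We can choose it linearly in the data, and average over $\iota$ to give it the right parity. The remaining freedom has dimension $d_k$. Solving for $\phi_2,\dots,\phi_N$ in turn gives the stated coordinates.

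### 3.2 Bad Theories

The Schur index is a sum over highest weights $\Lambda$ of $Sp(n)$ [5,7]. Each twisted puncture contributes the $Sp(n)$ character of $\Lambda$. Each untwisted puncture contributes the $SU(N)$ character of $(\Lambda_1,\dots,\Lambda_n,0,-\Lambda_n,\dots,-\Lambda_1)$. One divides by $2g-2+s$ powers of the principal specialization of the latter.

The leading power of $q^{1/2}$ is linear in $\Lambda$. At the $j$-th fundamental weight it is

$$E_j=(2\tilde g-2+\tilde s)\,j(N-j)-\sum_pW_j(\nu_p),\qquad W_j(\nu)=\max_{\substack{0\le j_i\le\nu_i\\ \sum j_i=j}}\sum_ij_i(\nu_i-j_i).\tag{10}$$

Here $\tilde g$ is the genus of $\tilde C$, and $W_j(\nu)$ is the sum of the $j$ largest $\mathfrak{sl}_2$ weights of $\nu$. We used $2\tilde g-2+\tilde s=2(2g-2+s)$ and $W_j(\rho)=W_j(\rho^+)$ for $j\le n$. Since $E_j=E_{N-j}$, condition 1 says that $E_j>0$ for $0<j<N$.

Suppose $\tilde g\ge1$. Every $\nu_p$ has at least two parts, so $W_j(\nu_p)<j(N-j)$ and $\chi_k(\nu_p)<k$ for $k\geq 2$. Then $E_j>0$ and $\deg\tilde L_k>2\tilde g-2$, and all three conditions hold.

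The remaining case, $\tilde g=0$, is the sphere with two twisted punctures. There $H^1(\tilde L_k)$ vanishes if and only if

$$\tilde d_k=1+(\tilde s-2)k-\sum_p\chi_k(\nu_p)\ge0.\tag{11}$$

**Condition 1 is equivalent to (11) for all $k\geq 2$.** This is a type-A statement (compare [18]), and we give a direct proof.

Put $j=N+1-k$ and $y=\chi_k(\nu)-1$. Then $e_y(\nu)\ge j$, so in (10) we may choose $j_i\le(\nu_i-y)_+$. This gives $W_j(\nu)\ge jy$, and hence $E_j\le j(\tilde d_k+1)$. So $E_j>0$ implies $\tilde d_k\ge0$.

For the converse, take any collection $\nu$ of partitions of $r$, one at each puncture. Let $V(\nu)$ be the corresponding space of massless curves of degree $r$. Then

$$\dim V(\nu)\ge v(\nu):=\sum_{k=2}^r\tilde d_k=1+\tfrac12\Big((\tilde s-2)r^2-\sum_{p,i}\nu_{p,i}^2\Big),$$

with equality when (11) holds. Split the parts of our $\nu$ as $\nu'_i=j_i$ and $\nu''_i=\nu_i-j_i$, using the maximizers in (10). Because $(\cdot)_+$ is subadditive, multiplication of polynomials maps $V(\nu')\times V(\nu'')$ into $V(\nu)$. This map is finite-to-one, so

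$$0\le v(\nu)-v(\nu')-v(\nu'')=E_j-1.$$

The same inequality is familiar from flatness of quiver moment maps [20].

**Condition 3 implies (11).** We first show that $\tilde d_K\ge1$ implies $\tilde d_k\ge0$ for $2\le k\le K$. Concavity of $\sigma_h(\nu)$ gives

$$\frac{\chi_k(\nu)-1}{k-1}\le\frac{\chi_K(\nu)}K.$$

The inequality is strict if $\nu$ has a part equal to 1, since then $\sigma_h(\nu)/h$ is strictly decreasing. This applies to $\rho^+$. Summing over punctures gives $\sum_p(\chi_k-1)<(\tilde s-2)(k-1)$, which is $\tilde d_k>-1$.

Now $\tilde d_N=2M+1-\rho_1-\rho_1'$, so we are done if (9) is strict. In the case of equality, take $\rho_1$ odd, hence repeated, and $\rho_1'$ even. By assumption no $\mu_1$ is repeated.

If $\rho_1'$ is not repeated, then $\tilde d_N=0$ and $\tilde d_{N-1}=1$, and we are again done. If it is repeated, then

$$\chi_k(\rho^+)+\chi_k(\rho'^+)\le\min\big(2M+1,\,2\lfloor k/2\rfloor\big).$$

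On the other hand, $k-\chi_k(\mu)$ equals $N-\mu_1$ when $\chi_k(\mu)>\mu_2$, and is at least $\lfloor k/2\rfloor$ otherwise. Thus $\sum_\mu(k-\chi_k(\mu))\ge\min(M,\lfloor k/2\rfloor)$, and

$$\tilde d_k=1+2\sum_\mu\big(k-\chi_k(\mu)\big)-\chi_k(\rho^+)-\chi_k(\rho'^+)\ge0.$$

**Condition 2 implies condition 3.** From (8),

$$d_N=M-\left\lfloor\tfrac{\rho_1}2\right\rfloor-\left\lfloor\tfrac{\rho'_1}2\right\rfloor,\qquad d_{N-1}=M+1-\left\lceil\tfrac{\rho_1}2\right\rceil-\left\lceil\tfrac{\rho'_1}2\right\rceil-\#\{\mu:\mu_1=\mu_2\}.$$

Their sum is $2M+1-\rho_1-\rho_1'-\#\{\mu:\mu_1=\mu_2\}$, and its non-negativity implies condition 3.

We saw in Section 3.1 that (11) implies condition 2, so the equivalence is established.

### 3.3 The Prym Variety

In a Seiberg–Witten geometry the fibre must have the same dimension as the base. Fix a good theory, any masses, and a generic $u\in\mathcal B_m$. Let $\Sigma$ be the normalization of the reduced spectral curve, which may be disconnected.

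Let $\mathcal V$ be the space of holomorphic one-forms on $\Sigma$ that are odd under the involution and have zero trace to $\tilde C$, counting components with their multiplicity in $F$. This is the cotangent space of the Prym variety. We claim that *$\delta u\mapsto\delta\lambda$ is an isomorphism $T_u\mathcal B_m\to\mathcal V$.*

Near a generic $u$, the curves can be normalized simultaneously. Away from punctures, $\lambda=y\,dw$ has variation $\delta y\,dw-\delta w\,dy$, which is holomorphic. Above a puncture $x$ equals a fixed mass, so $\delta\lambda=\delta x\,dw/w$ is holomorphic there too. In terms of the roots $x_i$ of $F$,

$$\frac{\delta F}F=-\sum_{i=1}^N\frac{\delta x_i}{x-x_i}.\tag{12}$$

Thus $\delta\lambda$ determines $\delta F$, which determines $\delta a$ at generic $a$. The map is injective.

Conversely, given $\xi=\delta x\,dw/w\in\mathcal V$, define $\delta F$ by (12). Traces of holomorphic forms are holomorphic. So $\delta F$ is a regular deformation with the right parity and no $\lambda^{N-1}$ term, and it is divisible by $w$ at each puncture. The two-form

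$$\omega=\frac{\delta F}F\,\frac{dx\wedge dw}w$$

has only simple poles along the reduced curve, with residue holomorphic on $\Sigma$. By the classical theory of adjoints [21], its numerator vanishes to order at least $r-1$ at an $r$-fold point. It follows that $\omega$ acquires no pole on the exceptional curve of a blow-up, and the argument can be iterated.

Apply this in the chart $w=t(x-m)^d$, where $dx\wedge dw/w=dx\wedge dt/t$. For every integer $d\ge1$, the weight of $\delta F$ is then at least that of $F$. The polygons defined by (4) and (7a) are convex with integer drops, so $\delta F$ obeys the same divisibility conditions as $F$.

On a run, the edge polynomial of $F$ is $t^p\alpha(t)^2$. The roots of $\alpha$ are simple and nonzero, because the $a_h$ are free coordinates. The strict transform is even in $x$, hence singular at each of these roots. The transform of $\delta F$ vanishes there, either by the adjoint condition or because it contains a repeated factor of $F$. Its edge polynomial is therefore $2t^p\alpha\,\delta\alpha$ for some $\delta\alpha$.

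At endpoints of runs, and at those $h\in H$ lying in no run, $\delta a_h$ is fixed consistently by $f_h\propto a_h^2$. So $(\delta F,\delta a)$ solves the linearization of (6). By Section 3.1 the local conditions cut out $\mathcal B_m$ transversally, so this is a tangent vector. The map is surjective.

### 3.4 Rank, Central Charge and Nilpotent Higgsing

The spectrum can be restated as a rule resembling the SO–Sp quiver tails of [22]. Start from the full puncture $[1^{2n}]$. For each $h\ge1$, remove one generator of each dimension $k\equiv h$ mod 2 with $\sigma_h+1<k\le N$. If $\sigma_h$ is odd, add one of dimension $\frac12\sigma_h+1$. This reproduces the graded dimensions in the $A_4$, $A_6$ and $A_8$ puncture tables of [8]. It also allows three checks for all $n$.

**Rank.** The full puncture contributes $2n^2+\frac32n$, as in (1), and the rule lowers this by $\sum_h(n-\lceil\sigma_h/2\rceil)$. The centralizer of $\eta$ has dimension

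$$\tfrac12\sum_i(2i-1)\eta_i+\tfrac12\#\{\text{odd parts}\}=n+2\sum_{h\ge1}\big(n-\lfloor\tau_h/2\rfloor\big).$$

By (2), $\lfloor\tau_h/2\rfloor=\lceil\sigma_h/2\rceil$. This proves (1) for every good theory.

**Central charge.** In each parity case, step $h$ lowers $\sum(2\Delta-1)$ by $\frac12e_h\big(4n+2-(-1)^h-e_h\big)$. Let $b_h$ be the number of $\mathfrak{sl}_2$ weights of $\rho$ that are at least $h$, so that $e_h=b_h+b_{h+1}$. The total decrease is

$$\sum_{h\ge1}2b_h(2n+1-b_h)+\tfrac12\Big(\sum_{h\ge1}(b_h-b_{h+1})^2-b_1(4n+1-2b_1)\Big).$$

This equals $4\rho_W\cdot\mathsf h+\frac12(\dim\mathfrak g_0-\dim\mathfrak g)$. Here $\mathfrak g=\mathfrak{sp}(n)$ has Weyl vector $\rho_W$, $\mathsf h$ is the Cartan element of the Nahm embedding, and $\mathfrak g_0$ is its centralizer. That is the decrease in $n_v$ given by the anomaly formula of [3], as the Shapere–Tachikawa relation [23] requires.

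**Nilpotent Higgsing.** The $Sp$ factor attached to an odd part $h$ has level $\kappa=\sigma_h+2$. Its highest weight Higgsing lowers $\sigma_h$ by one and changes no other $\sigma$. For even $\kappa$, the rule replaces a generator of dimension $\kappa-1$ by one of dimension $(\kappa-1)/2$. For odd $\kappa$, it removes one of dimension $\kappa/2$. This is the behaviour that [8] inferred from the global anomaly.

## 4. Irregular Fixtures

Degenerate a good theory at zero mass, and place full punctures on both sides of the node. An irregular fixture appears when one side is bad. A bad side with no twisting is the type-A situation of [4,19].

By (9), there is only one other possibility. The node is twisted, and the bad side is a sphere carrying one more twisted puncture $\rho$ and untwisted punctures $\mu^a$, with

$$\rho_1>2M,\qquad M=\sum_a(N-\mu^a_1).\tag{13}$$

Indeed, a full untwisted puncture alone gives $M\ge2n$, and a repeated $\mu_1$ gives $M>n$. Condition (13) cannot hold on both sides, since the whole theory would then violate (9).

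Define $\ell$ by $2\ell=\sigma_{2M}$, so that $M\le\ell<n$, and set

$$\rho^<=[\min(\rho_i,2M)],\qquad\rho^>=[(\rho_i-2M)_+,1^{2\ell}],\qquad\mu^<=[\mu_1-2(n-\ell),\mu_2,\dots].$$

*The colliding punctures are replaced by $\rho^>$, and the weakly coupled gauge group is the $Sp(\ell)$ acting on its parts $1^{2\ell}$. The sphere carries the curve of the twisted $A_{2\ell}$ theory with punctures $\rho^<$, $\mu^{a<}$ and $[1^{2\ell}]$, multiplied by $\lambda^{2(n-\ell)}$.*

To see this, note that

$$\sigma_h(\rho^<)=\sigma_{\min(h,2M)},\qquad\sigma_h(\rho^>)=\sigma_{h+2M}\quad(h\ge1).$$

Both new theories are good by (9). Also $\chi_k(\mu^<)=\chi_k(\mu)$ for $k\le2\ell+1$, while $k-\chi_k(\mu)=N-\mu_1$ for larger $k$.

Put the untwisted punctures at $w^2=\epsilon^2z_a$, and use $w'=w/\epsilon$ on the sphere. Let $D(w)=\prod_a(w^2-\epsilon^2z_a)^{N-\mu_1^a}$, so that $D(0)\propto\epsilon^{2M}$. As $\epsilon\to0$, hold fixed

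$$a^<_h=\epsilon^{h/2}a_h\quad(h<2M),\qquad a^>_{h-2M}=\big((-1)^MD(0)\big)^{1/2}a_h\quad(h>2M).$$

For $k\le2\ell+1$, regard $\phi_k$ as a differential on the nodal limit of $\tilde C$. Its prescribed coefficients in $w'$ involve $\epsilon^{h/2}a_h$, which tends to zero for $h>2M$. In the limit they are those of $\rho^<$. The differentials whose leading coefficient vanishes at the node are those of the two good theories, so $H^1$ vanishes on the nodal curve. The leading coefficient at the node is then free for even $k$, and zero by parity for odd $k$. These are the Casimirs of $Sp(\ell)$, and by (4) they act as masses for $1^{2\ell}$ on both sides.

For $k>2\ell+1$, keep $\tilde C$ fixed. The untwisted punctures require $D\phi_k/(dw/w)^k$ to be holomorphic near $w=0$. Its first $\chi_k(\rho^+)=2M+\chi_k(\rho^{>+})$ coefficients are prescribed by $D(0)\,wAA^*$. In the limit, $D\to w^{2M}$ and $D(0)\,wAA^*\to w^{2M}\cdot wA^>A^{>*}$, where $A^>$ is (5) for $\rho^>$. These are the conditions for $\rho^>$, and again $H^1=0$.

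On the sphere, these higher $\phi_k$ tend to zero. Their terms of order $h>2M$ are suppressed by $\epsilon^{h-2M}$. The lower terms are prescribed, and the $a^<_h$ enter only with a factor $x^{2(n-\ell)}$, so they do not contribute to $k>2\ell+1$.

Since every $H^1$ vanishes at $\epsilon=0$, the Coulomb branches extend as a bundle of affine spaces over $\epsilon=0$, with the central fibre just described. This proves the claim.

Finally, we count free hypermultiplets. The $A_{2\ell}$ theory has $E_1=1$, and this term of its index consists of $c_{2M}$ half-hypermultiplets in the fundamental of $Sp(\ell)$. Write $c=c_{2M+1}\le c_{2M}$. The punctures $[1^{2\ell}]$ and $\rho^>$ have levels $2\ell+2$ and $2\ell+c+2$, whereas conformal gauging requires a total of $4\ell+4$. Each half-hypermultiplet contributes 1.

So *the irregular fixture is the $A_{2\ell}$ theory with $c$ of its free half-hypermultiplets removed.* As a check, an $Sp$ factor of a twisted puncture carries Witten's anomaly exactly when its level is even [8]. Both sides then have anomaly $c+1$ mod 2, and the total vanishes.

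## 5. Examples

### 5.1 Twisted $A_2$

Put $[2]$ at $w=0$, $[1^2]$ with mass $m$ at $w=\infty$, and $[2,1]$ with mass $b$ at $w^2=1$. After a shift of $x$, (6) gives

$$x^3+w(bx^2+a^2)-w^2x(x^2-m^2)=0.$$

This is the genus-two curve $y^2=(bx^2+a^2)^2+4x^4(x^2-m^2)$. Its Prym variety is isogenous to its quotient by $(x,y)\to(-x,-y)$. With $Z=a^2/x^2$, the quotient is

$$Y^2=Z(Z+b-2m)(Z+b+2m)+4a^2.$$

This is the curve of the $(A_1,D_4)$ theory with both $SU(3)$ masses, in agreement with the identification in [7].

### 5.2 Twisted $A_4$

The fixture $[2^2],[2^2],[4,1]$ violates (9). It has $(d_2,d_3,d_4,d_5)=(0,1,0,-1)$ and no $a_h$. Formula (1) gives zero, although there is a one-parameter family of curves. A restriction on (1) is therefore necessary.

### 5.3 Twisted $A_6$

With one untwisted puncture, (13) has six solutions. Identifying the lower-rank fixtures from [7,8], we recover exactly the irregular $A_6$ fixtures of [8].

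| $\rho,\ \mu$ | $\rho^>$ | Gauge group | $\rho^<,\ \mu^<$ | $c$ | Irregular fixture |
|---|---|---|---|---|---|
| $[6],[6,1]$ | $[4,1^2]$ | $SU(2)$ | $[2],[2,1]$ | 1 | $SU(3)_3$ |
| $[6],[5,2]$ | $[2,1^4]$ | $Sp(2)$ | $[4],[3,2]$ | 1 | $SU(5)_5$ |
| $[6],[5,1^2]$ | $[2,1^4]$ | $Sp(2)$ | $[4],[3,1^2]$ | 1 | $Sp(2)_5\times SU(2)_6\times U(1)$ |
| $[3^2],[6,1]$ | $[1^6]$ | $Sp(2)$ | $[2^2],[4,1]$ | 2 | $Sp(2)_4\times U(1)$ |
| $[4,2],[6,1]$ | $[2,1^4]$ | $Sp(2)$ | $[2^2],[4,1]$ | 1 | $Sp(2)_4\times U(1)+\frac12(4)$ |
| $[4,1^2],[6,1]$ | $[2,1^4]$ | $Sp(2)$ | $[2,1^2],[4,1]$ | 1 | $Sp(3)_5\times U(1)$ |

### 5.4 Higher Rank

Collide $[2n]$ with $[2n+1-k,k]$, where $k<n$. Then $M=\ell=k$ and $c=1$. The new puncture is $[2n-2k,1^{2k}]$ and the gauge group is $Sp(k)$. The lower-rank fixture is $[2k],[k+1,k],[1^{2k}]$, which [7] identified with $D_2(SU(2k+1))$ plus one fundamental half-hypermultiplet. The irregular fixture is therefore $D_2(SU(2k+1))$. This establishes the family conjectured in Section 5 of [8], where the puncture and theory are printed as $[1^{2k},2n-k]$ and $D_2(SU(k+1))$.

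Masses can couple square roots that are unrelated in the conformal limit. For the $A_8$ puncture $[4,2^2]$ we have $A=a_1x(x-m)+a_3w$, so

$$wAA^*=a_1^2\,wx^2(x^2-m^2)+2m\,a_1a_3\,w^2x-a_3^2\,w^3.$$

At $m=0$ the curve sees only $a_1^2$ and $a_3^2$. With the $SO(2)$ mass turned on, it also detects their relative sign.

## 6. Discussion

We have constructed the mass-deformed Seiberg–Witten curve and Coulomb branch of every good twisted $A_{2n}$ theory with regular punctures. We have also determined which theories are good, and which irregular fixtures and gauge groups occur at twisted nodes. All of this is governed by the untwisted theory on the double cover with punctures $[\rho,1]$, corrected by the term $wAA^*$ that produces the half-integer dimensions.

Two questions remain open. We have identified the Prym variety only up to isogeny, so the physical charge lattice is still to be determined. We have also not described the infrared physics of theories violating (9). There the local conditions are no longer independent, and can impose quadratic relations among the $a_h$. It would be interesting to compare the resulting components with the frames of bad untwisted theories found in [18].
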